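\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pen}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\REnd}{\mathrm{REnd}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\im}{\mathrm{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
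\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Exact functors send algebraic families to algebraic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact functor between the derived categories of two smooth projective varieties need not have a Fourier-Mukai kernel. We prove that it nevertheless acts algebraically on objects.

More precisely, apply such a functor to the members of a family of complexes, one at a time. The resulting objects form a family on each stratum of a finite stratification of the base, and also Zariski locally on an alteration of the base. Over a smooth curve they form a single family. This holds over every algebraically closed field, with no assumption on the functor beyond linearity. In dimension three a single family need not exist.

As a consequence, exact functors preserve open conditions and induce morphisms between moduli spaces. In particular an exact equivalence of admissible subcategories identifies their normal moduli spaces, whether or not it has a dg-lift.
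\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Results}

Let $X$ and $Y$ be smooth projective varieties over an algebraically closed field $\kk$. The functors between their derived categories that occur in geometry have the following form.

\begin{definition}
An exact functor $F:\D^b(X)\to\D^b(Y)$ is \emph{Fourier-Mukai} if it is isomorphic to $\Phi_K=\mathrm{pr}_{Y*}(K\otimes \mathrm{pr}_X^*(-))$ for some kernel $K\in\D^b(X\times Y)$.
\end{definition}

\begin{theorem*}[Orlov \cite{Orl}]
Every fully faithful exact functor $\D^b(X)\to\D^b(Y)$ is Fourier-Mukai.
\end{theorem*}

Bondal, Larsen and Lunts \cite{BLL} conjectured that full faithfulness is unnecessary. Rizzardo, Van den Bergh and Neeman \cite{RVN} gave a counterexample, and more were found by Vologodsky \cite{Vol}, by Raedschelders, Rizzardo and Van den Bergh \cite{RRV}, by K\"ung \cite{Kung}, and by Canonaco and Ornaghi \cite{CO}. So non-Fourier-Mukai functors are common, and one would like to know how far from geometry an exact functor can be.

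A main use of a kernel is that it transforms families, and therefore gives morphisms between moduli spaces. A bare exact functor acts on one object at a time. If $(E_s)_{s\in S}$ is a family, nothing in the axioms says that $F(E_s)$ depends on $s$ in an algebraic way. Our main result is that it always does.

\begin{theorem}\label{main}
Let $F:\D^b(X)\to\D^b(Y)$ be a $\kk$-linear exact functor, $S$ a variety, and $E$ a perfect complex on $S\times X$.
\begin{enumerate}
\item There are a finite partition of $S$ into locally closed subvarieties $S_i$ and perfect complexes $G_i$ on $S_i\times Y$ with $(G_i)_s\cong F(E_s)$ for all closed points $s\in S_i$.
\item There are an alteration $\pi:S'\to S$, a Zariski open cover $S'=\bigcup U_i$ and perfect complexes $G_i$ on $U_i\times Y$ with $(G_i)_s\cong F(E_{\pi(s)})$ for all closed points $s\in U_i$.
\item If $S$ is a smooth curve, there is a perfect complex $G$ on $S\times Y$ with $G_s\cong F(E_s)$ for all closed points $s\in S$.
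\end{enumerate}
\end{theorem}

For $S=X$ and $E=\OO_\Delta$, part (1) says that on each stratum of $X$ the objects $F(\OO_x)$ are the fibres of a kernel. One cannot ask for a single kernel: this fails for a functor out of $\D^b(\PP^3)$, see Proposition~\ref{sharp}. Parts (1) and (2) together show that $F$ induces morphisms from normal varieties to moduli spaces (Corollary~\ref{moduli}). Hence any exact equivalence of admissible subcategories, such as Kuznetsov components, induces isomorphisms of normal good moduli spaces (Corollary~\ref{equivalence}). The theorem concerns objects. We make no claim about the action of $F$ on families of morphisms, or about non-reduced structures.

The closest earlier results on arbitrary exact functors are due to Rizzardo. She constructed the cohomology sheaves that a kernel would have \cite{Riz1}, and a kernel at the generic point of $Y$ when $Y$ is a curve or a rational surface \cite{Riz2}. The second result rests on lifting the action of a function field to the dg-level, which is in general obstructed in transcendence degree three \cite{RV}. Degenerations of a single object can be described by distinguished triangles \cite{JSZ}, and in that form they are preserved by exact functors \cite{Zim}. For particular Kuznetsov components, morphisms of moduli spaces have been obtained from convolutions of complexes \cite{BMMS}, or by proving that equivalences are Fourier-Mukai \cite{LPZ}. Those methods use the vanishing of negative Ext-groups, which is not available here.

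\subsection{Proof strategy}

The proof has three steps.
\begin{enumerate}
\item A family over $\PP^1$ is the cone of a pencil of morphisms between two fixed objects. A linear exact functor preserves pencils and cones, so it preserves families over lines. This is the same mechanism that makes actions of $\kk[t]$ lift in \cite{Riz2,RV}.
\item In higher dimension we view $S$ as a family of lines. The pencils produced by $F$ form a bounded set, so each is generically determined by finitely many of its cones, and these are algebraic by induction. This interpolation is in the spirit of Palais's algebraic Hartogs theorem \cite{Pal}. It gives the correct objects outside finitely many points on each line.
\item These exceptional points could a priori be Zariski dense. To remove them we keep track of the space $\Hom^*(Q,F(E_s))$, for a generator $Q$, which varies algebraically by adjunction. Objects with a fixed identification of this space correspond to orbits of a \emph{unipotent} group on a space of $A_\infty$-structures. Such orbits are closed, and this excludes exceptional points on a dense open set.
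\end{enumerate}
This proves part (1). Part (3) uses in addition a splitting of families pushed forward to $\PP^1$, and part (2) follows from the other two by a valuative argument.

\section*{Notation}

The field $\kk$ is algebraically closed, of any characteristic. Varieties are integral, separated and of finite type over $\kk$, and points are closed unless stated otherwise. An alteration is a proper, surjective, generically finite morphism of varieties. Pullbacks, pushforwards, tensor products and fibres of complexes are derived. Exact functors are $\kk$-linear, and we fix one, $F:\D^b(X)\to\D^b(Y)$.

A \emph{family on $X$ over $S$} is a perfect complex on $S\times X$, and $p$ denotes the projection to $S$. To \emph{shrink} a variety means to replace it by a dense open subset. We use freely that a bounded coherent complex on an open subset of a variety extends to the whole variety.

\section{Preliminaries: Generators and Families}

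By \cite[Theorem 3.1.4]{BV} the category $\D^b(Y)$ has a strong generator $Q$. That is, there is a $d$ such that every object is a direct summand of one built from finite sums of shifts of $Q$ with $d$ cones. The object $Q^\vee\boxtimes Q$ classically generates $\D^b(Y\times Y)$, and for $S$ affine $\OO_S\boxtimes Q$ classically generates the perfect complexes on $S\times Y$ \cite[Lemma 3.4.1]{BV}.

A morphism is a \emph{ghost} if it induces zero on the graded morphisms out of the generator. The ghost lemma \cite[Lemma 4.11]{Rou} says that a composite of $l+1$ ghosts vanishes if its source is a summand of an object built with $l$ cones.

For $M\in\D^b(Y)$ put $h(M)=\bigoplus_i\Hom(Q,M[i])$. This is a finite-dimensional graded vector space, and $h$ detects isomorphisms. By \cite[Theorem 1.1]{BV}, applied to $E\mapsto\Hom(Q,F(E^\vee))$, there is a $P\in\D^b(X)$ with $\Hom(P,-)\cong\Hom(Q,F(-))$. For $E\in\D^b(X)$ put $h(E)=\bigoplus_i\Hom(P,E[i])$. We then have a natural identification
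$$h(E)=h(F(E)).$$

\begin{definition}
For a family $E$ on $X$ over $S$, let $\HH(E)$ be the graded cohomology sheaf of the perfect complex $p_*(E\otimes P^\vee)$. For a family $G$ on $Y$, define $\HH(G)$ in the same way using $Q$. A family is \emph{$h$-flat} if this sheaf is locally free.
\end{definition}

Every family over a variety becomes $h$-flat after shrinking. For $h$-flat families $\HH$ commutes with base change, so the fibre of $\HH(E)$ at $s$ is $h(E_s)$. A morphism of families on $Y$ that induces an isomorphism on $\HH$ is an isomorphism.

\begin{definition}
Let $G,G'$ be $h$-flat families on $Y$ over $S$. A graded map $\varphi:\HH(G)\to\HH(G')$ is \emph{realizable at $s$} if $\varphi_s=h(g)$ for some $g:G_s\to G'_s$.

Let $E$ be an $h$-flat family on $X$ over $S$. A \emph{transform} of $E$ is a family $G$ on $Y$ over $S$ with an isomorphism $\theta:\HH(G)\to\HH(E)$ such that, for every point $s$, the map $\theta_s:h(G_s)\to h(F(E_s))$ is induced by an isomorphism $G_s\to F(E_s)$. A family over a variety has a \emph{generic transform} if it has a transform after shrinking.
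\end{definition}

Pullbacks of transforms are transforms. We need three standard facts about families.

\begin{lemma}\label{loci}
Let $G,G'$ be families on $Y$ over a reduced scheme $S$ of finite type.
\begin{enumerate}
\item The set of $s$ with $G_s\cong G'_s$ is constructible. If it is dense, then $G\cong G'$ over a dense open set.
\item Let $G,G'$ be $h$-flat and $\varphi:\HH(G)\to\HH(G')$. The set of points at which $\varphi$ is realizable is constructible. If it is dense, then over a dense open set $\varphi=\HH(g)$ for a morphism $g:G\to G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By noetherian induction we may assume that $S$ is an affine variety and that the cohomology sheaves of $p_*(G^\vee\otimes G')$ are locally free. The one in degree zero is then a vector bundle $\mathcal V$ with fibres $\Hom(G_s,G'_s)$ and global sections $\Hom(G,G')$. An isomorphism at $s$ extends to a section, which is an isomorphism near $s$. This gives (1).

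For (2) we may also assume that the cokernel of $\mathcal V\to\mathcal{H}om(\HH(G),\HH(G'))$ is locally free. The set in question is the zero locus of the image of $\varphi$ in this cokernel. If it is dense, that image is zero and $\varphi$ lifts to $\mathcal V$.
\end{proof}

\begin{lemma}\label{idempotents}\leavevmode
\begin{enumerate}
\item Let $G$ be a family on $Y$ over an affine scheme, and $g\in\End(G)$ with $\HH(g)$ idempotent. Then there is an idempotent $e\in\End(G)$ with $\HH(e)=\HH(g)$.
\item Let $e,e'$ be idempotent endomorphisms of $M\in\D^b(Y)$. Suppose $h(e)$ and $h(e')$ preserve a finite filtration of $h(M)$ and agree on its graded pieces. Then $\im(e)\cong\im(e')$. If $h(e)=h(e')$, the isomorphism can be chosen to induce the identity on $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $g^2-g$ is a ghost and hence nilpotent. So $e$ can be taken to be a polynomial in $g$. In (2), put $u=e'e+(1-e')(1-e)$. Then $ue=e'u$, and $h(u)$ is unipotent, so $u$ is invertible. If $h(e)=h(e')$, then $h(u)=1$.
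\end{proof}

Recall that idempotent endomorphisms of perfect complexes split. We call a set of objects of $\D^b(Y)$ \emph{bounded} if its members occur among the fibres of one family over a scheme of finite type.

\begin{lemma}\label{bounded}
For a finite-dimensional graded vector space $V$, the objects $M$ with $h(M)\cong V$ form a bounded set.
\end{lemma}
\begin{proof}
Morphisms between members of two bounded sets are parametrized by the total spaces of finitely many bundles $\mathcal V$ as in the proof of Lemma~\ref{loci}. Idempotents are parametrized by closed subschemes of such spaces. So taking cones and taking direct summands preserve boundedness.

The sheaf $\OO_\Delta$ is obtained from $Q^\vee\boxtimes Q$ by a fixed finite sequence of shifts, cones and summands. Hence $M$ is obtained by the same sequence from $\Phi_{Q^\vee\boxtimes Q}(M)\cong V\otimes Q$.
\end{proof}

\section{Framed objects do not degenerate}

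Fix a finite-dimensional graded vector space $V$. A \emph{framed object} is an $M\in\D^b(Y)$ with an identification $h(M)=V$. An isomorphism of framed objects is one that induces the identity on $V$.

\subsection{Framed objects as orbits}

Let $A$ be a strictly unital minimal $A_\infty$-model of $\REnd(Q)$. It is finite-dimensional. The functor $\RHom(Q,-)$ embeds $\D^b(Y)$ in the category of homologically unital right $A_\infty$-modules over $A$, with $A_\infty$-morphisms up to homotopy, see \cite{Kel}. By homotopy transfer a framed object $M$ is represented by a minimal module structure on $V$, which we also call $M$.

Put $r=d+1$ and
$$C=\bigoplus_{j=0}^{r}V\otimes A[1]^{\otimes j}.$$
This is a finite-dimensional comodule over the tensor coalgebra of $A[1]$. A minimal module $M$ on $V$ has a bar differential $b_M\in\End(C)$. Let $U$ be the group of graded comodule automorphisms of $C$ that are the identity on $V$. Its elements are given by arbitrary degree zero maps $V\otimes A[1]^{\otimes j}\to V$ for $1\le j\le r$, and they act trivially on the graded pieces of the length filtration. So $U$ is a connected unipotent algebraic group. It acts on $\End(C)$ by conjugation.

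\begin{lemma}\label{orbits}
Two framed objects $M,M'$ are isomorphic if and only if $b_M$ and $b_{M'}$ lie in the same $U$-orbit.
\end{lemma}
\begin{proof}
An isomorphism of framed objects is represented by an $A_\infty$-morphism whose linear term is the identity. It restricts to a $u\in U$ with $ub_M=b_{M'}u$.

For the converse consider the stages $B_j(M)=\bigoplus_{i\le j}V\otimes A[1]^{\otimes i}\otimes A$ of the bar resolution, with augmentations $\varepsilon:B_j(M)\to M$. We have $\varepsilon(v\otimes1)=v$. The usual homotopy $x\mapsto\pm x\otimes1$ shows:
\begin{equation}\label{barhomotopy}
\text{every cycle }x\in B_j(M)\text{ is cohomologous to }\varepsilon(x)\otimes1\text{ in }B_{j+1}(M).
\end{equation}
Thus, if $K_j$ is the cone of $B_j(M)\to M$, all maps in $M\to K_0\to\dots\to K_d$ are ghosts. Their composite vanishes, so $B_d(M)\to M$ has a section in the derived category.

Now suppose $ub_M=b_{M'}u$ with $u\in U$. The module $B_r(M)=C\otimes A$ depends only on the dg-comodule $(C,b_M)$. So $u\otimes1$ is an isomorphism $B_r(M)\to B_r(M')$, and it fixes each $v\otimes1$. By \eqref{barhomotopy} the composite
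$$M\to B_d(M)\to B_r(M)\xrightarrow{u\otimes1}B_r(M')\to M'$$
induces the identity on $V$.
\end{proof}

\subsection{Agreement along curves}

\begin{proposition}\label{rigidity}
Let $G$ be an $h$-flat family on $Y$ over a variety $S$. There is a dense open $S^\circ\subset S$ with the following property. Let $\gamma:T\to S$ be a morphism from a smooth curve, $G'$ an $h$-flat family over $T$, and $\theta:\HH(G')\to\HH(\gamma^*G)$ an isomorphism that is realizable at infinitely many points. Then $\theta$ is realizable at every $t$ with $\gamma(t)\in S^\circ$.
\end{proposition}
\begin{proof}
We may assume that $S$ is affine and $\HH(G)=V\otimes\OO_S$. A cofibrant model of the $\REnd(Q)\otimes\OO(S)$-module $\RHom(\OO_S\boxtimes Q,G)$ is homotopically projective over $\OO(S)$ and has free cohomology. So it is $\OO(S)$-linearly homotopy equivalent to $V\otimes\OO(S)$. Homotopy transfer over $\OO(S)$ gives a morphism $\sigma:S\to\End(C)$ such that $\sigma(s)$ is the bar differential of a minimal model of the framed object $G_s$.

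Let $Z$ be the closure of the irreducible constructible set
$$\Omega=\{(s,u\cdot\sigma(s)): s\in S,\ u\in U\}\subset S\times\End(C).$$
As $\Omega$ contains a dense open subset of $Z$, there is a dense open $S^\circ$ such that $\Omega_s$ is dense in $Z_s$ for $s\in S^\circ$ \cite[9.5.3]{EGA}. By the Kostant--Rosenlicht theorem, the orbits of a unipotent group on an affine variety are closed \cite[Proposition 4.10]{Bor}. Therefore
$$Z_s=U\cdot\sigma(s)\qquad\text{for all }s\in S^\circ.$$

Let $T,\gamma,G',\theta$ be given. We may assume that $T$ is affine. Frame $G'$ by $\theta$, and obtain $\tau:T\to\End(C)$ in the same way as $\sigma$. By Lemma~\ref{orbits}, $(\gamma(t),\tau(t))$ lies in $\Omega$ for infinitely many $t$, and so it lies in $Z$ for all $t$. If $\gamma(t)\in S^\circ$, it follows that $\tau(t)\in U\cdot\sigma(\gamma(t))$. We conclude by Lemma~\ref{orbits} again.
\end{proof}

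\begin{remark}
The point is that $S^\circ$ does not depend on the curve or on $G'$. Without framings the statement is false, because a non-split extension can be scaled to a split one at any chosen point of a curve.
\end{remark}

\section{Pencils give families over curves}

\subsection{The projective line}

Let $x_0,x_1$ be the coordinates of $\PP^1$ and $t=x_1/x_0$.

\begin{construction}\label{pencil}
Let $\E$ be a family on $X$ over $\PP^1$. Put $\E^-=\mathrm{pr}_{X*}(\E(-1))$ and $\E^+=\mathrm{pr}_{X*}\E$, and let $\xi_i:\E^-\to\E^+$ be multiplication by $x_i$. The resolution of the diagonal of $\PP^1$ gives a distinguished triangle, natural in $\E$,
\begin{equation}\label{beilinson}
\OO(-1)\boxtimes\E^-\xrightarrow{x_1\xi_0-x_0\xi_1}\OO\boxtimes\E^+\to\E.
\end{equation}
We define a family $\widetilde F\E$ on $Y$ by the distinguished triangle
$$\OO(-1)\boxtimes F(\E^-)\xrightarrow{x_1F(\xi_0)-x_0F(\xi_1)}\OO\boxtimes F(\E^+)\to\widetilde F\E.$$
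Since $F$ is linear, $F(t\xi_0-\xi_1)=tF(\xi_0)-F(\xi_1)$ for each point $t\in\Aff^1$. Since $F$ is exact, the identities of $F(\E^\pm)$ extend to an isomorphism of triangles. We call its third component
$$\iota_t:(\widetilde F\E)_t\xrightarrow{\sim}F(\E_t).$$
\end{construction}

Call $\E$ \emph{regular} if $H^1(\PP^1,\HH(\E)(-1))=0$. This can be achieved by twisting with $\OO(c)$ for $c\gg0$, which does not change $\E$ over $\Aff^1$.

\begin{lemma}\label{line}
Let $\E$ be regular. There is an identification $\HH(\widetilde F\E)=\HH(\E)$ with the following properties.
\begin{enumerate}
\item For every morphism $w:\E\to\E'$ of regular families there is a $\widetilde w:\widetilde F\E\to\widetilde F\E'$ with $\HH(\widetilde w)=\HH(w)$.
\item The map $h(\iota_t)$ identifies the universal coefficient sequence
$$0\to\HH(\E)\otimes\kk(t)\to h(\E_t)\to\Tor_1(\HH(\E),\kk(t))[1]\to0$$
with the one for $\widetilde F\E$, and it is the identity on the outer terms. Here $\kk(t)$ is the residue field of the point $t$, and the tensor product is underived.
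\end{enumerate}
In particular $\widetilde F\E$ is a transform of $\E$ over the open subset of $\Aff^1$ on which $\E$ is $h$-flat.
\end{lemma}
\begin{proof}
By regularity $h(\E^-)=H^0(\HH(\E)(-1))$ and $h(\E^+)=H^0(\HH(\E))$. Applying $\HH$ to \eqref{beilinson} therefore gives the standard resolution
\begin{equation}\label{resolution}
0\to\OO(-1)\otimes h(\E^-)\to\OO\otimes h(\E^+)\to\HH(\E)\to0.
\end{equation}
As $hF=h$, the triangle defining $\widetilde F\E$ exhibits $\HH(\widetilde F\E)$ as the cokernel of the same injective map. For (1), complete the pair $F(w^-),F(w^+)$ to a morphism of triangles. For (2), both universal coefficient sequences are the long exact sequences of the fibres at $t$ of the two triangles, and $\iota_t$ is part of an isomorphism between these.
\end{proof}

\subsection{Arbitrary curves}

\begin{proposition}\label{curves}
Let $E$ be a family on $X$ over a smooth curve $T$, and $t_0\in T$. There are an \'etale neighbourhood $\nu:N\to T$ of $t_0$ and a family $G$ on $Y$ over $N$ with $G_n\cong F(E_{\nu(n)})$ for all $n\in N$.
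\end{proposition}
\begin{proof}
We may assume that $T$ is projective. Choose a finite morphism $\pi:T\to\PP^1$ that sends $t_0$ to $0$ and is \'etale over $0$. Choose a regular function $v$ on $\pi^{-1}(\Aff^1)$ that separates the points of $\pi^{-1}(0)$. Let $\E$ be a regular twist of $\pi_*E$.

For $l\gg0$ both $z=x_0^l$ and $w=x_0^lv$ are sections of $\pi^*\OO(l)$, so they define morphisms $\E\to\E(l)$. Lift them by Lemma~\ref{line}(1). Over $\Aff^1$ the map $\HH(\widetilde z)$ is invertible, hence so is $\widetilde z$. The endomorphism $\widetilde v=\widetilde z^{-1}\widetilde w$ of $\widetilde F\E|_{\Aff^1}$ acts on $\HH(\E)$ as multiplication by $v$.

Take an affine \'etale neighbourhood $N$ of $0\in\Aff^1$ over which $T$ splits into sheets $N_1,\dots,N_a\cong N$, with $N_1$ passing through $t_0$. We may assume that the differences between the restrictions of $v$ to distinct sheets are units. Lagrange interpolation gives a polynomial $q$ over $\OO(N)$ such that $q(v)$ is the projection $\mathrm{pr}$ of $\E|_N=\bigoplus_iE|_{N_i}$ onto its first summand. By Lemma~\ref{idempotents}(1), applied to $q(\widetilde v)$, there is an idempotent $e$ of $\widetilde F\E|_N$ with $\HH(e)=\HH(\mathrm{pr})$.

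Let $n\in N$ lie over $t\in\Aff^1$. By Lemma~\ref{line}(2), the idempotents $\iota_te_n\iota_t^{-1}$ and $F(\mathrm{pr}_n)$ of $F(\E_t)$ both preserve the universal coefficient sequence, and they agree on its outer terms. By Lemma~\ref{idempotents}(2) their images are isomorphic. So we can take $G=\im(e)$, with $\nu:N\cong N_1\to T$.
\end{proof}

\section{Exact functors preserve families}

We first prove the following framed form of the main theorem.

\begin{theorem}\label{generic}
Every family $E$ on $X$ over a variety $S$ has a generic transform.
\end{theorem}

\subsection{Changing the base}

\begin{lemma}\label{affine}
If Theorem~\ref{generic} holds for open subsets of $\Aff^m$, it holds for all varieties of dimension $m$. In particular it holds for curves.
\end{lemma}
\begin{proof}
As $\kk$ is perfect, after shrinking there is a finite \'etale morphism $\pi$ from $S$ onto an open subset of $\Aff^m$. By assumption $\pi_*E$ has a generic transform. So we may assume that $E'=\pi^*\pi_*E$ has a transform $G$.

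The family $E$ is the image of an idempotent $e'$ of $E'$. The endomorphism $\HH(e')$ of $\HH(G)$ is realizable at every $s$, namely by $F(e'_s)$. By Lemmas~\ref{loci}(2) and~\ref{idempotents}(1), after shrinking it comes from an idempotent $e$ of $G$. By Lemma~\ref{idempotents}(2), $\im(e)$ is a transform of $E$. For $m=1$ the hypothesis holds by Lemma~\ref{line}.
\end{proof}

\begin{lemma}\label{descent}
Let $\pi:S'\to S$ be a dominant, generically finite morphism of varieties. If $\pi^*E$ has a generic transform, so does $E$.
\end{lemma}
\begin{proof}
By factoring the extension of function fields, we may assume that it is separable, or that it is obtained by adjoining an $\ell$-th root of a function $f$, where $\ell=\mathrm{char}(\kk)>0$. Shrink so that $S$ is smooth, $E$ is $h$-flat, $\pi$ is finite, $\pi_*\OO_{S'}$ has a basis containing $1$, and $\pi^*E$ has a transform $G$. Then $\HH(\pi_*G)=\HH(E)\otimes\pi_*\OO_{S'}$. Let $\varphi$ be the projection onto $\HH(E)\otimes1$ determined by the basis.

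It suffices to show that $\varphi$ is realizable on a dense set. Indeed, Lemmas~\ref{loci}(2) and~\ref{idempotents}(1) then give, after shrinking, a summand $G_1$ of $\pi_*G$ with $\HH(G_1)=\HH(E)\otimes1$. The counit $\pi^*G_1\to G$ induces the identity of $\pi^*\HH(E)$. So it is an isomorphism, and $G_1$ is a transform of $E$.

In the separable case we may assume that $\pi$ is \'etale. Then $(\pi_*G)_s\cong F(E_s)\otimes_\kk\OO(\pi^{-1}(s))$, compatibly with $h$. So $\varphi$ is realizable everywhere.

In the inseparable case $df\ne0$. Every nonempty open subset of $S$ thus contains a smooth curve $T$ with $d(f|_T)\neq0$, and then $T'=\pi^{-1}(T)$ is integral. By Lemma~\ref{affine}, $E|_T$ has a generic transform $G_T$. Both $\pi^*G_T$ and $G|_{T'}$ are generic transforms of $\pi^*E|_{T'}$. By Lemma~\ref{loci}(2), after shrinking $T$ they are isomorphic, compatibly with $\HH$. Hence $(\pi_*G)|_T\cong G_T\otimes\pi_*\OO_{T'}$, and $\varphi$ is realizable at the points of $T$.
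\end{proof}

\subsection{Proving Theorem~\ref{generic}}

We use induction on $m=\dim S$. The case $m=0$ is clear. By Lemma~\ref{affine} we may assume that $S$ is open in $B\times\Aff^1$, where $B$ is open in $\Aff^{m-1}$. Whenever we shrink $B$, we shrink $S$ accordingly. We write $S_b\subset\Aff^1$ for the fibre over $b\in B$.

\smallskip\noindent\emph{Step 1: a parameter space of pencils.}
Extend $E$ to a family $\E$ over $B\times\PP^1$, and twist it so that it is regular over the generic point of $B$. The triangle \eqref{beilinson} exists relative to $B$, where now $\E^\pm$ are families over $B$. Shrink $B$ so that the sheaves $\HH(\E^\pm)$ are free. By \eqref{resolution} we may shrink $S$ so that
\begin{equation}\label{relative}
0\to\HH(\E^-)|_S\xrightarrow{t\HH(\xi_0)-\HH(\xi_1)}\HH(\E^+)|_S\to\HH(E)\to0
\end{equation}
is an exact sequence of vector bundles.

A \emph{pencil over $b\in B$} consists of objects $M^\pm\in\D^b(Y)$, identifications $h(M^\pm)=h(\E_b^\pm)$, and morphisms $g_0,g_1:M^-\to M^+$ with $h(g_i)=h(\xi_{i,b})$. There is a reduced scheme $\Pen$ of finite type, with a morphism $\beta:\Pen\to B$, carrying a family of pencils in which every pencil occurs. To construct it, take the parameter spaces for $M^\pm$ from Lemma~\ref{bounded}. Stratify their product into affine pieces over which the spaces $h(M^\pm)$ and $\Hom^*(M^-,M^+)$ form vector bundles. Then add the choices of $b$, of the identifications and of $g_0,g_1$, and impose the closed conditions on $h(g_i)$.

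Let $\G$ be the cone of $tg_0-g_1$. It is a family over $\Pen\times_BS$, and by \eqref{relative} the sheaf $\HH(\G)$ is identified with the pullback of $\HH(E)$. For each $b$, choose a point $p_b\in\beta^{-1}(b)$ representing the pencil
$$\big(F(\E_b^-),\,F(\E_b^+),\,F(\xi_{0,b}),\,F(\xi_{1,b})\big).$$
The isomorphisms $\iota_t$ of Construction~\ref{pencil}, together with the surjection in \eqref{relative}, show that
\begin{equation}\label{true}
\G|_{\{p_b\}\times S_b}\ \text{ is a transform of }\ E|_{\{b\}\times S_b}.
\end{equation}
At this stage $b\mapsto p_b$ is only a map of sets.

\smallskip\noindent\emph{Step 2: interpolation.}
Let $p,p'\in\beta^{-1}(b)$ and $t\in S_b$. Say that $p$ and $p'$ \emph{agree at $t$} if the identity of $h(E_{b,t})$ is induced by a morphism $\G_{p,t}\to\G_{p',t}$. By Lemma~\ref{loci}(2) this condition defines a constructible subset of $(\Pen\times_B\Pen)\times\Aff^1$. The finite fibres of a constructible set have bounded size. So there is a number $n$ such that any two pencils that agree at more than $n$ points agree at infinitely many.

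Choose distinct $t_0,\dots,t_n\in\kk$ such that each $B\times\{t_i\}$ meets $S$. By induction we may shrink $B$ so that $B\times\{t_i\}\subset S$ and the restriction of $E$ to it has a transform $G_i$. Let $\Pen'\subset\Pen$ be the set of those $p$ such that, for $b=\beta(p)$ and every $i$, the identity of $h(E_{b,t_i})$ is induced by a morphism $\G_{p,t_i}\to(G_i)_b$.

The set $\Pen'$ is constructible by Lemma~\ref{loci}(2). By \eqref{true} it contains every $p_b$, so it maps onto $B$. Hence it contains a locally closed subvariety $B'$ that is dominant and generically finite over $B$. Each $p\in B'$ agrees with $p_{\beta(p)}$ at $t_0,\dots,t_n$, and therefore at infinitely many points.

\smallskip\noindent\emph{Step 3: removing the exceptional points.}
The scheme $S'=B'\times_BS$ is open in $B'\times\Aff^1$, so it is a variety. Let $S'^\circ$ be the open set that Proposition~\ref{rigidity} associates with $\G|_{S'}$. Let $(p,t)\in S'^\circ$ and $b=\beta(p)$. Apply the proposition to the curve $\{p\}\times S_b\subset S'$ and to the family $G'=\G|_{\{p_b\}\times S_b}$ on it. We find that $p$ and $p_b$ agree at $t$.

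By \eqref{true}, it follows that $\G|_{S'^\circ}$ is a transform of the pullback of $E$. Lemma~\ref{descent} finishes the proof.\qed

\subsection{Proving Theorem~\ref{main}}

\begin{proof}[Proof of (1)]
This follows from Theorem~\ref{generic} by noetherian induction.
\end{proof}

\begin{proof}[Proof of (3)]
By Theorem~\ref{generic} a suitable $G$ exists over a dense open $S^\circ$. We add the finitely many missing points one at a time. For $s\notin S^\circ$, take $\nu:N\to S$ and a family $G'$ over $N$ from Proposition~\ref{curves}, with $N$ connected and $n\in N$ over $s$. The families $\nu^*G$ and $G'$ have isomorphic fibres, so by Lemma~\ref{loci}(1) they are isomorphic over a dense open set.

After removing finitely many points other than $n$ from $N$, the curve $N\setminus\{n\}$ maps to $S^\circ$ and the isomorphism is defined on all of it. Then $S^\circ$ and $N$ form an elementary Nisnevich cover of $S^\circ\cup\{s\}$. By descent for perfect complexes, $G$ and $G'$ glue.
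\end{proof}

\begin{proof}[Proof of (2)]
The stack of perfect complexes on $Y$ is locally geometric and locally of finite presentation \cite[Theorem 3.6]{TV}. By (1) the objects $F(E_s)$ lie in a quasi-compact open substack. Let $W$ be an affine scheme of finite type that is smooth and surjective over this substack, and let $M$ be the corresponding family over $W$.

By (1) and Lemma~\ref{loci}(1), the pairs $(s,w)$ with $M_w\cong F(E_s)$ are the closed points of a constructible subset $Z$ of the scheme $S\times W$. It maps onto $S$. In this proof we also consider non-closed points.

\smallskip\noindent\emph{Claim.} Let $R\supset\kk$ be a valuation ring with algebraically closed fraction field $K$ and residue field $\kappa$. Let $s\in S(R)$ and $\bar w\in W(\kappa)$ with $(\bar s,\bar w)\in Z(\kappa)$. Then $\bar w$ lifts to a $w\in W(R)$ with $(s,w)\in Z(K)$.

\smallskip
We may assume that $S$ is affine and that the valuation is nontrivial. The claim is then a first-order sentence about valued fields, with parameters in $\kk$. By Robinson's quantifier elimination \cite{Rob}, all nontrivially valued algebraically closed fields containing the trivially valued field $\kk$ satisfy the same such sentences. So we may take for $K$ an algebraic closure of the function field of $\Aff^1$.

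In that case $\kappa=\kk$, and $s$ factors through a smooth pointed curve $(T,t)\to S$. By (3) there is a family $G$ over $T$ whose fibres are the images under $F$ of those of $E|_T$. Since $G_t\cong M_{\bar w}$ and $W$ is smooth over the stack, on an \'etale neighbourhood $T'$ of $t$ the family $G$ is pulled back from $M$, along a morphism sending $t$ to $\bar w$. The resulting map $T'\to S\times W$ sends all closed points into $Z$, hence all points. As $R$ is henselian, $\spec(R)\to T$ lifts to $T'$. This proves the claim.

\smallskip
Now let $K$ be an algebraic closure of $\kk(S)$, and $R$ a valuation ring of $K$ with a centre on $S$. It has finitely many primes $0=\mathfrak p_0\subset\dots\subset\mathfrak p_a$, and their residue fields are algebraically closed. Choose a $\kappa(\mathfrak p_a)$-point of $Z$ over the given point of $S$. Apply the claim successively to the rings $(R/\mathfrak p_i)_{\mathfrak p_{i+1}}$ for $i=a-1,\dots,0$. Since $W$ is affine and
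$$R/\mathfrak p_i=(R/\mathfrak p_i)_{\mathfrak p_{i+1}}\times_{\kappa(\mathfrak p_{i+1})}R/\mathfrak p_{i+1},$$
we get an $S$-morphism $\spec(R)\to S\times W$ with image in $Z$.

As $Z$ is constructible, the same holds for some finitely generated subalgebra $R'\subset R$ \cite[8.3.4]{EGA}. Pulling back $M$ gives a family over $\spec(R')$ with the required fibres.

The space of valuation rings of $K$ with a centre on $S$ is quasi-compact. So there are finitely many such algebras $R'_i$ with the property that every $R$ contains one of them. Compactify each $\spec(R'_i)$ over $S$, and let $S'$ be the closure of the image of $\spec(K)$ in the product over $S$ of these compactifications. Then $S'\to S$ is an alteration. Every point of $S'$ is the centre of some $R$, so the preimages $U_i$ of the $\spec(R'_i)$ cover $S'$.
\end{proof}

\section{Application: Moduli spaces}

\subsection{Open conditions and classifying maps}

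Call a class of objects of $\D^b(Y)$ \emph{open} if, in every family, the fibres that belong to it form an open set. Examples are the sheaves, the vector bundles and the Gieseker semistable sheaves.

\begin{corollary}
Let $E,E'$ be families on $X$ over a variety $S$. For every open class, the set of $s$ such that $F(E_s)$ belongs to it is open. For any second exact functor $F'$, the function $s\mapsto\dim\Hom(F(E_s),F'(E'_s))$ is upper semicontinuous.
\end{corollary}
\begin{proof}
By Theorem~\ref{main}(2) both statements hold on an alteration of $S$. An alteration is closed and surjective.
\end{proof}

\begin{corollary}\label{moduli}
Let $\mathcal N$ be an open substack of the stack of complexes on $Y$, and $\mu:\mathcal N\to N$ a morphism to a separated algebraic space of finite type. Let $E$ be a family on $X$ over a normal variety $S$ with $F(E_s)\in\mathcal N(\kk)$ for all $s$. Then $s\mapsto\mu(F(E_s))$ is a morphism $S\to N$.
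\end{corollary}
\begin{proof}
The families in Theorem~\ref{main}(2) define morphisms $U_i\to N$. They agree on closed points, so they glue to a morphism $S'\to N$. The image $\Gamma$ of $S'\to S\times N$ is integral and proper over $S$, and its closed points form the graph of the given map. So $\Gamma\to S$ is finite. By Theorem~\ref{main}(1) it has a section over a dense open set, so it is birational. As $S$ is normal, it is an isomorphism.
\end{proof}

\begin{corollary}\label{equivalence}
Let $F:\mathcal A\to\mathcal B$ be an exact equivalence between admissible subcategories of $\D^b(X)$ and $\D^b(Y)$. Let $\mathcal M$ and $\mathcal N$ be normal Artin stacks of finite type, open in the stacks of objects of $\mathcal A$ and $\mathcal B$, with separated good moduli spaces $M$ and $N$. If $F$ maps $\mathcal M(\kk)$ onto $\mathcal N(\kk)$, then it induces an isomorphism $M\cong N$.
\end{corollary}
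\begin{proof}
Extend $F$ to $\D^b(X)$ by the projection onto $\mathcal A$. For a smooth atlas $W\to\mathcal M$, Corollary~\ref{moduli} gives a morphism $W\to N$. Its two pullbacks to the reduced space $W\times_{\mathcal M}W$ agree on closed points, so it descends to $\mathcal M$. By the universal property of good moduli spaces \cite[Theorem 6.6]{Alp} it factors through $M$. The same applies to $F^{-1}$. The two morphisms are mutually inverse on closed points, and $M$ and $N$ are reduced and separated.
\end{proof}

\subsection{A single kernel need not exist}

We recall the construction in \cite[\S4]{RRV}. Let $\mathrm{char}(\kk)=0$, let $X$ have dimension at least three and a tilting bundle $T$, and put $\Lambda=\End(T)$. That construction provides an enhanced triangulated category $\mathcal C$, an exact functor $L:\D^b(X)\to\mathcal C$, and a fully faithful dg-functor $i:\mathcal C\to\D^b(Y)$ with $Y$ smooth and projective. They have the following properties.
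\begin{enumerate}
\item[(a)] $L(T)$ classically generates $\mathcal C$. The dg-algebra $R=\REnd(L(T))$ has finite-dimensional cohomology, concentrated in degrees $\le0$, and $H^0(R)=\Lambda$.
\item[(b)] There is a dg-functor $\rho:\mathcal C\to\D^b(X)$ with $\rho L\cong\mathrm{id}$, see also \cite[Proposition 5.5]{Kung}.
\item[(c)] The action of $\Lambda$ on $L(T)$ does not lift to an $A_\infty$-action. Hence $R\to\Lambda$ has no $A_\infty$-section.
\end{enumerate}

\begin{proposition}\label{sharp}
For $F=iL$ there is no $K\in\D^b(X\times Y)$ with $K_x\cong F(\OO_x)$ for all $x\in X$. In particular Theorem~\ref{main}(3) does not extend to $S=\PP^3$.
\end{proposition}
\begin{proof}
Suppose $K$ exists. Consider the dg-functor $\Psi=\RHom(F(T),\Phi_K(-))$, which takes values in right $R$-modules with finite-dimensional cohomology. Identify $\D(\Lambda)$ with the derived category of quasi-coherent sheaves on $X$. By \cite{Toe}, the functor $\Psi(-)\otimes_R\Lambda$ then has a kernel $K'$ on $X\times X$.

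By (a), $\Psi(T)\otimes_R\Lambda$ is bounded above and has finite-dimensional cohomology in each degree. So $K'$ is bounded above and coherent. By (b) its fibres are $\rho L(\OO_x)\cong\OO_x$. Hence $K'$ is a sheaf that is flat over $X$, and so it is a line bundle $\mathcal L$ on the diagonal, see \cite[Corollary 5.23]{Huy}.

Therefore $\Psi(T\otimes\mathcal L^{-1})$ is a $\Lambda$-$R$-bimodule whose base change to $\Lambda$ is the diagonal bimodule. By (a) and Nakayama's lemma it is isomorphic to $R$ as a right module, by an isomorphism lifting $1\in\Lambda$. The left action then gives an $A_\infty$-section of $R\to\Lambda$, contradicting (c).
\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{main} are needed already for skyscraper sheaves on $\PP^1$. A field automorphism of $\mathbb C$ gives an exact functor that is not linear, and it moves points non-algebraically unless it is the identity. Next let $\Sigma\subset\PP^1(\kk)$ be any subset. The part of $\bigoplus_iH^i(E)[-i]$ that is torsion and supported on $\Sigma$ defines a linear graded functor, which need not be exact. The functor $E\mapsto\bigoplus_{x\in\Sigma}E\otimes\OO_x$ is linear and exact, but its values are only quasi-coherent. Each of these two kills $\OO_x$ precisely for $x\notin\Sigma$.
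\end{remark}

\end{document}
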